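\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bit}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\nxt}{\mathsf{next}}

\title{Efficient Document Exchange at the Entropy Limit\\ with Small-Space Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice holds an $n$-bit string $x$, and Bob holds a distribution $\mu$ with $\mu(x)\ge 2^{-H}$. Alice knows $H$ but not $\mu$. A random hash of about $H$ bits determines $x$, but Bob's search for it takes exponential time. Document exchange under Hamming or edit distance, with or without asymmetric information, asks for efficient decoding for particular families of distributions.

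We give one-way polynomial-time protocols for \emph{every} $\mu$ generated by a probabilistic automaton of polynomial size. This includes hidden Markov models, logspace samplers, and insertion-deletion channels with arbitrary position-dependent probabilities applied to a worst-case string. Our main protocol sends $(1+\eps)H+\widetilde O(\sqrt{k+1})$ bits, where $k$ bounds the deviation from a reference path known to Bob; one can always take $k=n$. A second protocol sends $O(H\log n/\log H)$ bits whenever $H$ is at least polylogarithmic. So $O(H)$ bits suffice for all these distributions when $H\ge n^{\Omega(1)}$.

In particular, up to an additive polylogarithmic term, we remove the $(\log\log n)^2$ overhead in the asymmetric document exchange of Cheng and Li, and extend it from Hamming distance to edit distance. In contrast, if Bob has only oracle access to the next-bit probabilities of $\mu$, efficient decoding requires $\Omega(n)$ bits as soon as $H=\omega(\log n)$.
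\end{abstract}

\section{Introduction}

In document exchange, Alice sends one message from which Bob, who already knows something about her string $x\in\bit^n$, recovers it. Slepian and Wolf \cite{SW} showed that Alice need not know what Bob knows: if his uncertainty is $H$ bits, a random hash of about $H$ bits is enough. The difficulty is to decode in polynomial time.

The most studied case is that Bob has a string $y$ within Hamming or edit distance $k$ of $x$ \cite{Orl}. For edit distance, a long line of work including \cite{IMS,BZ,CJLW} led to Haeupler's randomized protocol with $O(k\log(n/k))$ bits \cite{Hae}.

Bob often knows more than a distance bound. Cheng and Li \cite{CL} let him know disjoint sets $S_1,\dots,S_t$ of sizes $s_i$ that contain all the differences, with at most $k_i\le s_i/2$ of them in $S_i$. Alice does not know the sets. For Hamming errors they came within a factor $O(\min\{t^2,(\log\log n)^2\})$ of the entropy
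\[
\mathsf H(\mathbf s,\mathbf k)=\sum_i\log\sum_{j\le k_i}\binom{s_i}{j},
\]
and they asked whether the optimum can be reached. Their asymmetric model has no insertions or deletions, and no dependence between errors beyond the counts.

Each of these protocols is designed for one kind of side information. We ask for a single protocol.

\medskip\noindent\textbf{Question:} \emph{If Bob's knowledge is described by an arbitrary small-space random process that Alice does not know, can he efficiently recover $x$ from a message whose length is close to his uncertainty?}

\subsection{The Model of Side Information}

\begin{definition}[Source]
A \emph{source} $M$ is a directed acyclic multigraph with a start vertex and an end vertex. Each edge is either \emph{labelled} by a bit or \emph{silent}, and has a nonnegative rational weight. The weights leaving any vertex sum to at most $1$. A path \emph{spells} the sequence of its labels, and its weight is the product of its edge weights. A \emph{run} is a path from start to end, and $\mu(x)$ is the total weight of the runs that spell $x$.

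A \emph{reference} is a path $\rho$ in $M$, possibly empty. The \emph{distance} from a run to $\rho$ is the number of labelled edges that lie on exactly one of the two. We write $\mu_k(x)$ for the total weight of the runs that spell $x$ and have distance at most $k$ from $\rho$.
\end{definition}

\begin{definition}[$(H,k)$ Document Exchange]
Both parties know $n,H,k$ and a size bound $N\ge n$. Alice has $x\in\bit^n$. Bob has a source $M$ described by at most $N$ bits, and a reference $\rho$, such that $\mu_k(x)\ge2^{-H}$. Alice sends one message, and Bob must output $x$.
\end{definition}

As in \cite{CL}, the parties share random bits, and the inputs are arbitrary but independent of those bits. With the empty reference, $\mu_n(x)=\mu(x)$. So $(H,n)$ document exchange covers every source and every $x$ with $\mu(x)\ge2^{-H}$.

Sources of polynomial size include time-varying hidden Markov models with polynomially many states. They include the uniform distribution on the strings accepted by a polynomial-width branching program that reads its input once from left to right. They also include the output of any polynomial-time, logspace randomized algorithm that reads Bob's data. For a channel that edits Bob's string $y$, the natural reference is the run that copies $y$, and $k$ is then proportional to the number of edits.

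\paragraph{Related previous works.}
When Alice knows the source, Trevisan, Vadhan and Zuckerman \cite{TVZ} compress logspace sources to their entropy. Guruswami, Nakkiran and Sudan \cite{GNS} give linear compression for a known mixing hidden Markov source. When she does not know it, Bauwens and Zimand \cite{BaZ} give an efficient universal compressor, without efficient decompression. Huang \cite{Hua} studies message-passing decoders for models known only to the receiver. Andoni et al.\ \cite{AGHRW} decode sets of independent samples from a prior known only to Bob, with a doubly logarithmic overhead. They ask whether the overhead can be removed, and whether succinct non-product priors can be handled.

\subsection{Our Results}

Logarithms are base $2$. Hidden constants may depend on $\eps$.

\begin{theorem}\label{thm:main}
For every constant $\eps\in(0,1)$ there is a one-way protocol for $(H,k)$ document exchange with communication
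\[
(1+\eps)H+O\big(\sqrt{k+1}\,\log^6N\big),
\]
error probability at most $1/N$, and running time $N^{O(1/\eps^3)}$.
\end{theorem}

For every source of polynomial size, this gives $(1+\eps)H+\widetilde O(\sqrt n)$ bits. When $k=O(H)$, as in the usual error models, it gives $(1+2\eps)H$ bits already for polylogarithmic $H$. The next theorem covers sources of low entropy that have no good reference.

\begin{theorem}\label{thm:general}
For $\log^4N\le H\le n$ there is a one-way protocol that recovers $x$ whenever $\mu(x)\ge2^{-H}$, with communication $O(H\log n/\log H)$, error probability at most $1/N$, and running time $\poly(N)$.
\end{theorem}

Since $N$ is only an upper bound, the error in both theorems can be made any inverse polynomial.

\begin{remark}
Suppose $x$ is spelled by a random run, which is within distance $k$ of $\rho$ with probability $1-\delta$. By Markov's inequality, $\mu_k(x)\ge\mu(x)/2$ with probability at least $1-2\delta$. So the leading term in Theorem~\ref{thm:main} is governed by $\log(1/\mu(x))$, as it would be if Alice knew the source. All alignments contribute to $\mu(x)$, not only the best one.
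\end{remark}

We now specialize to the model of \cite{CL}. Let $h_2$ be the binary entropy function, and assume every $k_i\ge1$.

\begin{corollary}\label{cor:ham}
Asymmetric document exchange under Hamming distance, with $k_i\le s_i/2$ for all $i$, has a polynomial-time one-way protocol with error $1/\poly(n)$ and communication
\[
(1+\eps)\sum_i s_i\,h_2(k_i/s_i)+O(\log^{12}n).
\]
The sum is at most $\mathsf H(\mathbf s,\mathbf k)+\frac12\sum_i\log(8k_i)\le\frac52\mathsf H(\mathbf s,\mathbf k)$.
\end{corollary}

For edit distance, we locate a deletion or substitution at its position in $y$. We locate an insertion at the position it precedes, which is $|y|+1$ at the end of the string.

\begin{corollary}\label{cor:edit}
Suppose Bob has $y$ and disjoint sets $S_i\subseteq[|y|+1]$ with $|S_i|\le s_i$. Suppose $x$ is obtained from $y$ by at most $k_i$ edits in each $S_i$ and none elsewhere, where $k=\sum_ik_i\le n$. There is a polynomial-time one-way protocol with error $1/\poly(n)$ and communication
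\[
\ell=(1+\eps)\sum_ik_i\log\frac{4e(s_i+k_i)}{k_i}+O(\log^{12}n).
\]
\end{corollary}

For $k_i\le s_i/2$, substitutions alone require $\sum_ik_i\log(s_i/k_i)-1$ bits. So, apart from the additive term, this is optimal up to a constant factor, and the factor tends to $1+\eps$ as the ratios $s_i/k_i$ grow.

\begin{corollary}\label{cor:code}
Suppose a channel makes edits that do not depend on the shared randomness, and the decoder is given sets of positions in the received word as in Corollary~\ref{cor:edit}. There is an efficient systematic code for $n$-bit messages with error $1/\poly(n)$ and redundancy $\ell+O(k\log^2(\ell/k))$. This is always $O(\ell)$, and it is $(1+o(1))\ell$ when $k=o(\ell)$.
\end{corollary}

Finally, arithmetic coding needs only next-bit probabilities, so one might hope that they suffice here too. They do not.

\begin{theorem}\label{thm:neg}
Let $1\le H\le n$ be an integer, and consider one-way protocols with success probability at least $1/2$.
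\begin{enumerate}
\item For sources of size $\poly(n)$, $(H,2H)$ document exchange needs at least $H-1$ bits.
\item Suppose the protocol works for every distribution $\mu$ on $\bit^n$ with $\mu(x)\ge2^{-H}$, and Bob accesses $\mu$ only by asking for the probabilities of at most $T$ prefixes. Then it needs at least $\lfloor n/H\rfloor\big(\frac12(H-\log(T+1))-1\big)$ bits.
\end{enumerate}
\end{theorem}

\subsection{Technique Overview}

Call $\log(1/p)$ the \emph{cost} of an outcome to which Bob assigns probability $p$. Alice knows a bound on the total cost of $x$, but not where in $x$ the cost lies.

\paragraph{Independent symbols.}
If Bob's distribution is a product, we throw the symbols into random buckets of cost $O(\log N)$. Alice hashes each bucket and Bob searches it exhaustively. Such bucketing was used by Smith \cite{Smi} and Haeupler \cite{Hae}. We retry the overloaded buckets in rounds of geometrically decreasing size, which keeps the leading constant near $1$.

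\paragraph{Independent sequences.}
Next suppose Alice has many sequences of $m$ symbols, and Bob can predict each one from left to right. We give each sequence a random delay. The symbols scheduled at any one time come from different sequences, so they form a product instance, and the cost is spread evenly over time. The overhead is $\widetilde O(m)$. This staggering resembles diagonal layering \cite{Fos} and universal polar codes \cite{HU}. Applying it to an $m$-ary version of the fingerprint tree of \cite{IMS} gives Theorem~\ref{thm:general}.

\paragraph{Cutting the string.}
To pay $H$ only once, we cut $x$ into blocks. The blocks are independent once Bob knows the vertex of $M$ at every cut. There are far too many cuts to pay for each vertex. We therefore choose the cuts from the content of $x$, in a way that Bob can imitate along his reference.

Each string of length $\ell=1,2,4,\dots$ is marked with probability $1/(B\ell)$, and a block ends where the first marked string begins. An edit touches $O(\ell)$ windows of length $\ell$, so Bob's imitation goes wrong at only $\widetilde O(k/B+1)$ cuts. A block may be very long, but it has few distinct substrings. Hence it has only $\widetilde O(B)$ Lempel--Ziv phrases, which serve as the symbols of its sequence.

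Content-defined cuts are standard \cite{MCM}. Bhattacharya and Kouck\'y \cite{BK} gave a decomposition into small grammars in which, with constant probability, no cut is disturbed. We need a bound on the \emph{number} of disturbed cuts, for any given alignment and with high probability. For this we use fresh marks in every block.

\paragraph{Learning the vertices.}
Bob does not know which cuts went wrong. Alice cannot tell him, because this depends on his source. He does not need the true vertices, however, only a choice of nearly the same cost. Alice sends the blocks in random phases of doubling size. In each phase Bob uses the choice that best explains the previous phase. There are few choices, so this one generalizes, by the Occam argument of learning theory \cite{BEHW}. The total overhead is $\widetilde O(B+k/B)$.

\section{Discussion and Open Problems}

Our protocols are more general than those of \cite{CL}, but they do not dominate them in every respect. They have an additive polylogarithmic term, a large polynomial running time, and only polynomially small error. We leave the following questions.

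\begin{description}
\item[Question 1:] Can the factor $\log n/\log H$ in Theorem~\ref{thm:general} be removed when $H=n^{o(1)}$? Can the term $\sqrt{k+1}$ in Theorem~\ref{thm:main} be reduced?
\item[Question 2:] Can the running time in Theorem~\ref{thm:main} be made polynomial in $1/\eps$, and the error exponentially small?
\item[Question 3:] A source emits the bits of $x$ in their natural order. Do the results extend to graphical models of small treewidth whose graph Alice does not know?
\end{description}

\section*{Paper Organization}
Section~\ref{sec:pre} collects tools, and Section~\ref{sec:neg} proves the lower bounds. Section~\ref{sec:gen} treats independent symbols and sequences, and proves Theorem~\ref{thm:general}. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:app} derives the corollaries.

\section{Preliminaries}\label{sec:pre}

Fix a constant $\eta\le1/8$ with $1/\eta$ an integer. Hidden constants may depend on $\eta$, and we assume that $N$ is large in terms of $\eta$. A source has at most $N$ vertices and $N$ edges, so we may assume $k\le N$. Throughout,
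\[
b=\lceil12\log N\rceil,\qquad \Gamma=\bit^b,\qquad \gamma=\frac1{4N}.
\]
A \emph{subdistribution} is a nonnegative function with sum at most $1$. Hash functions are pairwise independent, and each is drawn afresh from the shared randomness.

\subsection{Concentration}

\begin{lemma}[Chernoff]\label{lem:ch}
Let $Z$ be a sum of independent random variables in $[0,\beta]$, and let $\lambda>0$. Each of the inequalities
\[
(1-\eta)\E Z-\beta\lambda/\eta\ \le\ Z\ \le\ (1+\eta)\E Z+\beta\lambda/\eta
\]
fails with probability at most $e^{-\lambda}$.
\end{lemma}
\begin{proof}
Use $\E e^{\pm\eta Z/\beta}\le\exp((e^{\pm\eta}-1)\E Z/\beta)$, the bound $e^{\pm\eta}-1\le\pm\eta+\eta^2$, and Markov's inequality.
\end{proof}

\begin{lemma}[McDiarmid \cite{McD}]\label{lem:mcd}
Let $Z$ be a function of independent variables, where changing the $j$-th variable changes $Z$ by at most $d_j$. Then $\Pr[Z>\E Z+a]\le\exp(-2a^2/\sum_jd_j^2)$ for all $a>0$.
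\end{lemma}

\subsection{Sources}

For vertices $u,v$ and a nonempty string $w$, let $\mu_{u,v}(w)$ be the total weight of the paths from $u$ to $v$ that spell $w$ and end with a labelled edge. A random walk from $u$ visits $v$ at most once, and emits its $\ell$-th bit at most once. Hence
\begin{equation}\label{eq:mu}
\sum_w\mu_{u,v}(w)\le1,\qquad \sum_v\sum_{|w|=\ell}\mu_{u,v}(w)\le1.
\end{equation}
Splitting a path just after the edge that emits the last bit of $w$ gives
\begin{equation}\label{eq:cat}
\mu_{u,v}(ww')=\sum_z\mu_{u,z}(w)\,\mu_{z,v}(w').
\end{equation}
Dynamic programming computes $\mu_{u,v}(w)$ exactly in polynomial time. The same holds for its sum over all $w$ with a given prefix.

\begin{lemma}\label{lem:split}
Let $x=w_1\cdots w_r$ with every $w_j$ nonempty. For a run that spells $x$, let $u_0$ be the start vertex, and let $u_j$ be the head of the edge that emits the last bit of $w_j$. The runs with a given sequence $(u_0,\dots,u_r)$ have total weight at most $\prod_j\mu_{u_{j-1},u_j}(w_j)$. In particular, this product is at least $\mu(x)N^{-r}$ for some sequence.
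\end{lemma}
\begin{proof}
Such a run consists of paths counted by the $r$ factors, followed by a silent path to the end vertex. The silent paths have total weight at most $1$. There are at most $N^r$ sequences.
\end{proof}

\subsection{Lempel--Ziv phrases}

Let $X$ be a binary string of length at most $N$, and let $\#$ be a new symbol. We parse $X\#$ from left to right as in \cite{ZL}. The next \emph{phrase} is the shortest nonempty string that starts at the current position and has no occurrence starting earlier. The earlier occurrence may overlap it. The last phrase ends with $\#$.

For a binary string $w$, let $F(w)$ be the set of strings $f$ with $|wf|\le N+1$ that can be the next phrase after $w$. This set is prefix-free. Each $f\in F(w)$ is determined by its length, its last symbol, and the start of an earlier occurrence of the rest. So $|F(w)|\le3(N+1)^2$, and $F(w)$ can be listed in polynomial time.

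The next lemma is a form of a bound of Raskhodnikova et al.\ \cite{RRRS}.

\begin{lemma}\label{lem:lz}
Let $\Delta\ge1$. If $X$ has at most $\Delta\ell$ distinct substrings of length $\ell$ for every power of two $\ell$, then $X\#$ has $O(\Delta\log N)$ phrases.
\end{lemma}
\begin{proof}
Fix a power of two $\ell$, and consider the phrases with length in $(\ell/2,\ell]$. Only $O(1)$ of them come within $2\ell$ of an end of $X$. Each of the others lies in at least $\ell$ intervals of $X$ of length $2\ell$. Such an interval is the leftmost occurrence of its string, because it contains a phrase. So there are at most $2\Delta\ell$ such intervals, and each contains at most four of the phrases. This gives $8\Delta+O(1)$ phrases for each of the $O(\log N)$ values of $\ell$.
\end{proof}

\section{Negative Results}\label{sec:neg}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
For the first part, let the source emit $H$ uniform bits followed by zeros, and let $\rho$ be any run. All $2^H$ strings satisfy the promise. For some fixing of the randomness, Bob recovers at least half of them, so there are at least $2^{H-1}$ messages.

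For the second part, we may assume $\log(T+1)\le H$. Let $x$ be uniform, and let $z_1,\dots,z_{\lfloor n/H\rfloor}$ be its consecutive pieces of length $H$. Let $\sigma$ be the message and $R$ the shared randomness. Fix $i$, and write $x=p\,z_i\,q$. Let $\Phi:\bit^H\to\bit^{|q|}$ be an independent uniformly random function. Let $\Phi'$ agree with $\Phi$ except that $\Phi'(z_i)=q$.

Give Bob the uniform distribution on $\{p\,z\,\Phi'(z):z\in\bit^H\}$. It satisfies the promise, so he outputs $x$ with probability at least $1/2$. Now run him with $\Phi$ in place of $\Phi'$. The two executions agree until he first queries or outputs a string that begins with $p\,z_i$. So with probability at least $1/2$, the piece $z_i$ belongs to a list of at most $T+1$ strings determined by $(\sigma,R,p,\Phi)$.

Since $\Phi$ is independent of everything else, the entropy of $z_i$ given $(\sigma,R,p)$ is at most $1+\frac12\log(T+1)+\frac12H$. Therefore
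\[
I(z_i;\sigma\mid R,z_1,\dots,z_{i-1})\ge\tfrac12(H-\log(T+1))-1.
\]
Summing over $i$ by the chain rule proves the bound.
\end{proof}

\section{Document Exchange in the General Setting}\label{sec:gen}

\subsection{Key components}

\begin{lemma}[Independent symbols]\label{lem:sym}
Alice has $a_1,\dots,a_J\in\Gamma$, where $J\le N$. Bob has subdistributions $p_1,\dots,p_J$ on $\Gamma$. Suppose each cost $c_j=\log(1/p_j(a_j))$ is at most $b$, and $\sum_jc_j\le G$ for a known $G$. There is a one-way protocol with communication $(1+4\eta)G+O(\log^3N)$, error at most $N^{-4}$, and running time $N^{O(1/\eta^3)}$.
\end{lemma}

We may assume $G\le Nb$. Put $\Lambda=8b/\eta^3$, $G_i=\eta^iG$ and $G_*=200\,b\ln N/\eta^4$.

\begin{construction}
There is one round for each $i\ge0$ with $G_i>G_*$. In round $i$, every index $j$ is placed independently and uniformly in one of $\lceil G_i/\Lambda\rceil$ buckets.

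\emph{Alice:}
\begin{enumerate}
\item For each bucket of each round, send a $(1+2\eta)\Lambda$-bit hash of the tuple of its symbols.
\item Send a Reed--Solomon syndrome of $(a_1,\dots,a_J)$ over $\mathbb F_{2^b}$ that corrects $\lfloor G_*\rfloor$ errors.
\end{enumerate}

\emph{Bob:} Initially every index is unresolved.
\begin{enumerate}
\item Process the rounds in order. For each bucket, list the assignments to its unresolved indices that have total cost at most $(1+\eta)\Lambda$. If one of them, together with the resolved symbols, matches the hash, accept it and declare those indices resolved.
\item Give each remaining index a most probable value, and correct the result using the syndrome.
\end{enumerate}
\end{construction}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
There are $O(\log N)$ rounds. The hashes take at most $\frac{1+2\eta}{1-\eta}G+O(\log^2N)$ bits, and the syndrome takes $O(\log^3N)$ bits. This is within the stated bound.

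Bob builds each list one index at a time, discarding partial assignments that already cost more than $(1+\eta)\Lambda$. At every stage at most $2^{(1+\eta)\Lambda}$ assignments remain, which gives the running time. A wrong assignment in a given list matches the hash with probability at most $2^{-\eta\Lambda}\le N^{-8}$. There are $O(N)$ buckets in all. Unless such a match occurs, Bob resolves exactly the buckets whose unresolved symbols have true cost at most $(1+\eta)\Lambda$.

We show by induction that, with high probability, the unresolved symbols have total cost at most $G_i$ before round $i$. Assume this for $i$, and let $Z$ be the unresolved cost in a fixed bucket. Then $\E Z\le\Lambda$ and $\operatorname{Var}Z\le b\Lambda$. Define
\[
\phi(z)=\frac4\eta\max\{0,\ z-(1+\eta/2)\Lambda\}.
\]
For $z>(1+\eta)\Lambda$ we have $\phi(z)\ge z$. So the cost left after the round is at most $Y$, the sum of $\phi(Z)$ over the buckets.

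For real $z$ and $a>0$ we have $\max\{0,z-a\}\le z^2/(4a)$. Applying this to $Z-\E Z$ with $a=\eta\Lambda/2$ gives $\E\phi(Z)\le2b/\eta^2$. There are at most $2G_i/\Lambda$ buckets, so $\E Y\le\eta G_i/2$. Moving an unresolved index $j$ changes $Y$ by at most $4c_j/\eta$, and $\sum c_j^2\le bG_i$ over these indices. By Lemma~\ref{lem:mcd},
\[
\Pr[Y>\eta G_i]\le\exp\big(-\eta^4G_i/(32b)\big)\le N^{-6}.
\]
This completes the induction.

After the last round the unresolved cost is at most $G_*$. If a most probable value for $j$ is wrong, then $p_j(a_j)\le1/2$, so $c_j\ge1$. Hence at most $G_*$ values are wrong, and the syndrome corrects them. The total error is at most $N^{-4}$.
\end{proof}

A \emph{predictor} is a polynomial-time algorithm that maps a prefix of a sequence to a subdistribution for its next symbol. The cost of a symbol is measured by the predictor applied to the true prefix.

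\begin{lemma}[Independent sequences]\label{lem:seq}
Alice has $J\le N$ sequences in $\Gamma^m$, where $m\le N$. Bob has a predictor for each. Suppose every symbol costs at most $b$, and the total cost is at most a known $G$. There is a one-way protocol with communication $(1+8\eta)G+O(m\log^3N)$, error at most $N^{-2}$, and running time $N^{O(1/\eta^3)}$.
\end{lemma}
\begin{proof}
Let $T=m/\eta$. Give sequence $j$ an independent uniform delay $d_j\in\{0,\dots,T-1\}$, and schedule its $t$-th symbol at time $d_j+t$. The cost scheduled at a fixed time is a sum of independent variables in $[0,b]$, with mean at most $G/T$. By Lemma~\ref{lem:ch}, it is at most
\[
G'=(1+\eta)G/T+4b\ln N/\eta
\]
except with probability $N^{-4}$.

For each of the fewer than $T+m$ times, Alice applies Lemma~\ref{lem:sym} with bound $G'$ to the symbols scheduled at that time. Bob decodes in order of time. He already knows the prefix that precedes each scheduled symbol, so his predictors supply the subdistributions.

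The communication is at most $(1+\eta)^2(1+4\eta)G+O(m\log^3N)$, and $(1+\eta)^2(1+4\eta)\le1+8\eta$. The error is at most $2(T+m)N^{-4}\le N^{-2}$.
\end{proof}

If Bob can recognize where a shorter sequence ends, we pad it with a dummy symbol of cost zero.

\subsection{The protocol}

Take $\eta=1/8$, $m=\max\{2,\lfloor H/\log^3N\rfloor\}$ and $D=\lceil\log n/\log m\rceil$. For $0\le i\le D$, the \emph{blocks of level $i$} are the consecutive pieces of $x$ of length $m^{D-i}$; the last may be shorter. Level $0$ is $x$ itself, level $D$ consists of single bits, and every block has at most $m$ children.

Call a string $w$ \emph{light} if $\mu_{u,v}(w)\ge N^{-3}$ for some $u,v$, and \emph{heavy} otherwise. By \eqref{eq:mu} there are at most $N^5$ light strings. Bob lists them by extending, for each $u,v$, only those prefixes whose extensions have total weight at least $N^{-3}$. Let $\mathcal L$ consist of the light strings and the two single bits.

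\begin{construction}
Let $\mathsf{fp}$ be a hash function with $\lceil10\log N\rceil$ output bits. We call its values fingerprints.

\emph{Alice:} For $i=1,\dots,D$, form one sequence for each block of level $i-1$, consisting of the fingerprints of its children. Send these sequences by Lemma~\ref{lem:seq}, with the bound $G=O(H)$ from Lemma~\ref{lem:level} below.

\emph{Bob:} Initially the block of level $0$ is unknown. For $i=1,\dots,D$:
\begin{enumerate}
\item For a known block of level $i-1$, predict its sequence with certainty.
\item For an unknown block, use the following process, started at a uniform vertex. Suppose it is at $u$, and the next child has length $\ell$.
\begin{itemize}
\item With probability $\gamma$ it \emph{escapes}: it outputs a uniform fingerprint and moves to a uniform vertex.
\item For each vertex $v$ and each light $w$ of length $\ell$, with probability $(1-\gamma)\mu_{u,v}(w)$ it outputs $\mathsf{fp}(w)$ and moves to $v$.
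\end{itemize}
With the remaining probability it halts. The predictor returns the conditional probabilities of the next output given the previous outputs.
\item Decode the sequences. Children of known blocks are known. Any other child whose fingerprint equals that of some $w\in\mathcal L$ becomes known, with value $w$.
\end{enumerate}
\end{construction}

The process is well defined by \eqref{eq:mu}, and its predictor is computed by dynamic programming. There are $O(N)$ blocks. So, except with probability $O(N^{-4})$, no block shares its fingerprint with a different member of $\mathcal L$. Assume this. Then, as long as Lemma~\ref{lem:seq} succeeds, known blocks are correct and unknown blocks below level $0$ are heavy.

\begin{lemma}\label{lem:level}
At each level, every fingerprint costs at most $b$, and the total cost is $O(H)$.
\end{lemma}
\begin{proof}
The escape gives every fingerprint conditional probability at least $\gamma/(2N^{10})\ge2^{-b}$.

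Suppose a level has $r$ heavy blocks. Split $x$ into these blocks and at most $r+1$ gaps. Lemma~\ref{lem:split} gives $N^{-3r}\ge2^{-H}N^{-(2r+1)}$. Hence $r\le\kappa$, where $\kappa=H/\log N+1$.

Now cut $x$ at both ends of every unknown block of level $i-1$ and of every heavy block of level $i$. There are at most $4\kappa+1$ pieces. By Lemma~\ref{lem:split}, we can choose vertices at the cuts so that the weights $\mu_{u,v}(w)$ of the pieces have product at least $2^{-H}N^{-(4\kappa+1)}$.

Inside an unknown block, each piece is a heavy child or a stretch of light children. The process outputs the true sequence if it starts at the chosen vertex, escapes to the correct fingerprint and chosen vertex on each heavy child, and follows the true children to the chosen vertex on each stretch. The start has probability at least $1/N$, and each such escape has probability at least $N^{-13}$. By \eqref{eq:cat}, a stretch $w$ of $c$ children from $u$ to $v$ has probability at least $(1-\gamma)^c\mu_{u,v}(w)$. Since $(1-\gamma)^n\ge1/2$, the total cost is at most $H+O(\kappa\log N)=O(H)$.
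\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemmas~\ref{lem:seq} and~\ref{lem:level}, all levels are decoded except with probability $DN^{-2}+O(N^{-4})\le1/N$. At level $D$ every block lies in $\mathcal L$, so Bob knows $x$. Each level takes $O(H+m\log^3N)=O(H)$ bits. Since $H\ge\log^4N$, we have $\log m=\Omega(\log H)$. Since also $H\le n$, we get $D=O(\log n/\log H)$.
\end{proof}

\section{Document Exchange with the Optimal Leading Constant}\label{sec:main}

Fix $\eta=1/\lceil16/\eps\rceil$, and let $B$ be the least power of two that is at least $\sqrt{k+1}$.

\subsection{Blocks and guides}

For each $j\in[n]$, draw an independent random set $\mathcal M_j$ of strings. For each power of two $\ell\le N$, it contains each string of length $\ell$ independently with probability $1/(B\ell)$. Only substrings of $x$ and of the string spelled by $\rho$ are ever tested. So $N^2$-wise independence suffices, and polynomially many shared bits are enough.

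A position of a string is \emph{$j$-marked} if an occurrence of a member of $\mathcal M_j$ starts there. Put $n_0=0$. Let $n_j$ be the first $j$-marked position of $x$ after $n_{j-1}$, or $n$ if there is none. Stop at the index $J$ with $n_J=n$. The \emph{blocks} of $x$ are $X_j=x[n_{j-1}+1,n_j]$.

\begin{lemma}\label{lem:short}
Except with probability $N^{-2}$, every $X_j\#$ has at most $m$ phrases, where $m=O(B\log^2N)$.
\end{lemma}
\begin{proof}
Fix $j$ and $\ell$, and condition on $n_{j-1}$. List the distinct substrings of length $\ell$ that start after $n_{j-1}$, in order of first occurrence. Let $r=\lceil4B\ell\ln N\rceil$. If the list has at least $r$ entries, then one of the first $r$ lies in $\mathcal M_j$, except with probability $N^{-4}$. The block ends no later than the start of that entry. In either case, $X_j$ has at most $r$ distinct substrings of length $\ell$. Take a union bound over $j$ and $\ell$, and apply Lemma~\ref{lem:lz}.
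\end{proof}

Since $k\le N$ and $N$ is large, $m\le N$.

Let $y$ be the string spelled by $\rho$, and let $r_i$ be the head of the edge of $\rho$ that emits $y_i$. These vertices are distinct. Define $\nxt_j(r_i)=r_{i'}$, where $i'$ is the first $j$-marked position of $y$ after $i$. If there is no such position, or if $u$ is not one of the $r_i$, then $\nxt_j(u)$ is undefined. Bob can compute these functions.

\begin{definition}
A \emph{guide} is a sequence of vertices $g=(u_0,\dots,u_J)$ in which $u_0$ is the start vertex. An index $j\ge1$ is a \emph{break} of $g$ unless $u_j=\nxt_j(u_{j-1})$. The guide of a run that spells $x$ is the sequence that Lemma~\ref{lem:split} assigns to it for $x=X_1\cdots X_J$.
\end{definition}

Put $W=2k(\log N+1)/B$ and $K=\lceil4W+6\log N+2\rceil$. Let $\mathcal G$ be the set of guides with at most $K$ breaks. A guide is determined by its breaks and its vertices at those breaks, so $|\mathcal G|\le N^{3K}$.

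\begin{lemma}\label{lem:breaks}
Fix a run $\pi$ that spells $x$ and has distance at most $k$ from $\rho$. Its guide lies in $\mathcal G$ except with probability $N^{-3}$.
\end{lemma}
\begin{proof}
Match a position of $x$ with a position of $y$ if the same edge emits them in $\pi$ and in $\rho$. The matching preserves order, because $M$ is acyclic. At most $k$ positions of the two strings are unmatched.

A \emph{window} is an interval of $x$ or $y$ whose length is a power of two. It is \emph{clean} if it is matched, position by position, to a window of the other string, and \emph{dirty} otherwise. A dirty window contains either an unmatched position, or two adjacent positions whose partners have an unmatched position between them. So there are at most $2k\ell$ dirty windows of length $\ell$, and
\begin{equation}\label{eq:dirty}
\sum_{\omega\text{ dirty}}\frac1{B|\omega|}\le W.
\end{equation}

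The \emph{home} of a dirty window of $x$ is its first position. The home of a dirty window of $y$ that starts at $i$ is the first matched position of $x$ whose partner is at least $i$, if one exists. Call block $j$ \emph{disturbed} if some dirty window with home in $(n_{j-1},n_j]$ spells a member of $\mathcal M_j$.

\emph{Breaks come from disturbed blocks.} Suppose $1<j<J$, and neither block $j-1$ nor block $j$ is disturbed. Then the marked windows that start at $n_{j-1}$ and $n_j$ are clean. So these positions have partners $i<i'$, and $i'$ is $j$-marked in $y$. Also $u_{j-1}=r_i$ and $u_j=r_{i'}$.

Suppose a window of $y$ that spells a member of $\mathcal M_j$ starts strictly between $i$ and $i'$. If it is clean, its partner contradicts the choice of $n_j$. If it is dirty, its home lies in $(n_{j-1},n_j]$, so block $j$ is disturbed. Both cases are impossible, so $u_j=\nxt_j(u_{j-1})$. Hence, if $d$ blocks are disturbed, there are at most $2d+2$ breaks.

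\emph{Few blocks are disturbed.} Reveal the marks by scanning $x$ from left to right. At each position, first test the dirty windows with that home, and then the clean windows of $x$ that start there. Each test asks whether the window's string belongs to the current set $\mathcal M_j$. If the position is $j$-marked, switch to $\mathcal M_{j+1}$ at the next position. The order in which windows are tested is fixed in advance. Call a test \emph{fresh} if its string has not yet been tested against the current set.

In a disturbed block, the first successful test of a dirty window is fresh. Otherwise its string was already tested, successfully, for a clean window at an earlier position, and the block would have ended there. So $d\le Z$, where $Z$ counts the fresh successful tests of dirty windows.

Given the past, the test of $\omega$ is fresh and successful with probability at most $1/(B|\omega|)$. By \eqref{eq:dirty},
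\[
\E\,2^Z\le\prod_{\omega\text{ dirty}}\Big(1+\frac1{B|\omega|}\Big)\le e^W.
\]
By Markov's inequality, $Z\le2W+3\log N$ except with probability $N^{-3}$. In that case $2d+2\le K$.
\end{proof}

\begin{lemma}\label{lem:guide}
Except with probability $2N^{-3}$, some guide $g^*=(u_0,\dots,u_J)\in\mathcal G$ satisfies
\[
\prod_j\mu_{u_{j-1},u_j}(X_j)\ge2^{-H-1}N^{-3K}.
\]
\end{lemma}
\begin{proof}
Consider the runs counted by $\mu_k(x)$. By Lemma~\ref{lem:breaks} and Markov's inequality, except with probability $2N^{-3}$, at least half of their weight lies on runs whose guides are in $\mathcal G$. One guide then receives weight at least $2^{-H-1}/|\mathcal G|$. Apply Lemma~\ref{lem:split}.
\end{proof}

From now on, fix marks for which Lemmas~\ref{lem:short} and~\ref{lem:guide} hold.

\subsection{Predicting a block}

We represent a block $X$ by the phrases of $X\#$. A phrase that follows the prefix $w$ is encoded by its index in $F(w)$, which fits in one symbol of $\Gamma$.

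For vertices $u,v$, let $\nu_{u,v}(z)$ be the sum of $\mu_{u,v}(X)$ over all $X$ such that $z$ is a prefix of $X\#$. Define a predictor that gives the phrase $f\in F(w)$ the probability
\[
(1-\gamma)\,\frac{\nu_{u,v}(wf)}{\nu_{u,v}(w)}+\frac{\gamma}{|F(w)|},
\]
where $0/0=0$. These probabilities sum to at most $1$, because $F(w)$ is prefix-free. For a sequence of phrases $z$, let $P_{u,v}(z)$ be the product of their probabilities. Let $\overline P(z)$ be the average of $P_{u,v}(z)$ over all pairs of vertices, and put
\[
R_{u,v}(z)=(1-\gamma)P_{u,v}(z)+\gamma\overline P(z).
\]
The second term limits the damage when Bob uses the wrong vertices.

Bob's \emph{$(u,v)$-predictor} gives $f$ the probability $R_{u,v}(wf)/R_{u,v}(w)$. This is a convex combination of the probabilities above, with coefficients that do not depend on $f$. So it is a subdistribution, and it gives each phrase probability at least $\gamma/|F(w)|\ge2^{-b}$.

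Under this predictor, block $j$ costs $c_j(u,v)=-\log R_{u,v}(X_j\#)$. Define its \emph{base cost} as $\alpha_j=\min_{u,v}c_j(u,v)$. Its \emph{excess} under a guide $g=(u_0,\dots,u_J)$ is $\xi_j(g)=c_j(u_{j-1},u_j)-\alpha_j$. Write $A=\sum_j\alpha_j$ and $E(g)=\sum_j\xi_j(g)$.

\begin{lemma}\label{lem:cost}
For all $j$ and $g$, we have $0\le\alpha_j\le mb$ and $0\le\xi_j(g)\le b$. Moreover,
\[
A+E(g^*)\le H',\qquad\text{where } H'=H+3K\log N+3.
\]
\end{lemma}
\begin{proof}
A block has at most $m$ phrases, each of cost at most $b$. This bounds $\alpha_j$. For any two pairs of vertices,
\[
R_{u,v}(z)\ge\gamma N^{-2}\max_{u'',v''}P_{u'',v''}(z)\ge\gamma N^{-2}R_{u',v'}(z),
\]
and $\gamma N^{-2}\ge2^{-b}$. This bounds $\xi_j(g)$.

By \eqref{eq:mu}, $\nu_{u,v}$ is at most $1$ on the empty string. The ratios in $P_{u,v}$ telescope, so
\[
R_{u,v}(X\#)\ge(1-\gamma)^{|X|+2}\mu_{u,v}(X).
\]
The exponents sum to at most $3N$ over all blocks, and $(1-\gamma)^{3N}\ge1/4$. Now use Lemma~\ref{lem:guide}.
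\end{proof}

\subsection{The protocol}

\begin{construction}
Let $L=\lceil\log N\rceil$. Each block independently receives a \emph{phase} $i\in\{0,\dots,L\}$, with probability $\tau_i=2^i/(2^{L+1}-1)$. Put
\[
G_i=(1+4\eta)\tau_iH'+C(K+m)\log^2N,
\]
where $C$ is a sufficiently large constant depending on $\eta$.

\emph{Alice:}
\begin{enumerate}
\item Compute the blocks and their phrases, and send $J$.
\item For each $i$, send the phrase sequences of the blocks of phase $i$ by Lemma~\ref{lem:seq}, with bound $G_i$.
\end{enumerate}

\emph{Bob:} For $i=0,\dots,L$:
\begin{enumerate}
\item Choose $g_i\in\mathcal G$ that minimizes the total cost of the blocks of phase $i-1$. For $i=0$, choose any $g_0\in\mathcal G$.
\item Write $g_i=(u_0,\dots,u_J)$. Decode phase $i$, using the $(u_{j-1},u_j)$-predictor for block $j$.
\end{enumerate}
Finally, output $X_1\cdots X_J$.
\end{construction}

Bob finds $g_i$ by dynamic programming over the block index, the current vertex and the number of breaks so far. This only requires comparing products of rationals of polynomial length.

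\begin{lemma}\label{lem:phase}
Define each $g_i$ from the true blocks of phase $i-1$. Except with probability $3(L+1)N^{-3}$ over the phases, for every $i$ the blocks of phase $i$ have total cost at most $G_i$ under $g_i$.
\end{lemma}
\begin{proof}
Let $A_i$ and $E_i(g)$ be the parts of $A$ and $E(g)$ that come from phase $i$. Put $\zeta=b(3K+3)\ln N/\eta=O(K\log^2N)$. Apply Lemma~\ref{lem:ch} with the ranges from Lemma~\ref{lem:cost}, and take a union bound over $\mathcal G$. Except with the stated probability, the following hold for all $i$ and all $g\in\mathcal G$:
\begin{gather}
A_i\le(1+\eta)\tau_iA+O(m\log^2N),\label{eq:A}\\
(1-\eta)\tau_iE(g)-\zeta\le E_i(g)\le(1+\eta)\tau_iE(g)+\zeta.\label{eq:E}
\end{gather}

For $i=0$ we have $\tau_0\le1/N$ and $E(g_0)\le Nb$. So $E_0(g_0)\le2b+\zeta\le7\zeta$.

Let $i\ge1$. Base costs do not depend on the guide, so $E_{i-1}(g_i)\le E_{i-1}(g^*)$. Applying \eqref{eq:E} to both sides gives
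\[
(1-\eta)\tau_{i-1}E(g_i)\le(1+\eta)\tau_{i-1}E(g^*)+2\zeta.
\]
Since $\tau_i=2\tau_{i-1}$, a further use of \eqref{eq:E} gives
\[
E_i(g_i)\le\frac{(1+\eta)^2}{1-\eta}\,\tau_iE(g^*)+\Big(\frac{4(1+\eta)}{1-\eta}+1\Big)\zeta
\le(1+4\eta)\tau_iE(g^*)+7\zeta.
\]
In both cases, add \eqref{eq:A} and use $A+E(g^*)\le H'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix marks and phases for which Lemmas~\ref{lem:short}, \ref{lem:guide} and~\ref{lem:phase} hold. If the phases before $i$ are decoded correctly, then phase $i$ satisfies the hypotheses of Lemma~\ref{lem:seq}, whose randomness is fresh. The total error is therefore at most
\[
N^{-2}+2N^{-3}+3(L+1)N^{-3}+(L+1)N^{-2}\le1/N.
\]
Since $\sum_i\tau_i=1$, the communication is at most
\[
O(\log N)+\sum_{i=0}^L\Big((1+8\eta)G_i+O(m\log^3N)\Big)\le(1+16\eta)H+O(K\log^3N+m\log^4N).
\]
Here $16\eta\le\eps$, $K=O(\sqrt{k+1}\log N)$ and $m=O(\sqrt{k+1}\log^2N)$, which gives the stated bound. All steps outside Lemma~\ref{lem:seq} take time $\poly(N)$.
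\end{proof}

\section{Asymmetric Information under Hamming and Edit Distance}\label{sec:app}

In the first two proofs below, $N=\poly(n)$ and the distance to the reference is $O(H)$. The additive term of Theorem~\ref{thm:main} is then at most $\eps H+O(\log^{12}n)$, and we rescale $\eps$.

\begin{proof}[Proof of Corollary~\ref{cor:ham}]
The source has vertices $0,\dots,n$. From $j-1$ to $j$ there is an edge labelled $y_j$ of weight $1-p_j$, and an edge labelled $1-y_j$ of weight $p_j$. Here $p_j=k_i/s_i$ for $j\in S_i$, and $p_j=0$ outside the sets. The reference spells $y$.

Since $p_j\le1/2$, the run that spells $x$ has cost at most $H=\sum_is_ih_2(k_i/s_i)$. Its distance is at most $2\sum_ik_i\le H$. So Theorem~\ref{thm:main} applies. The comparison with $\mathsf H(\mathbf s,\mathbf k)$ follows from the standard bounds $\binom sk\ge2^{sh_2(k/s)}/\sqrt{8k}$ and $\binom sk\ge2^k$, valid for $1\le k\le s/2$.
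\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edit}]
Let $p_j=k_i/(s_i+k_i)$ for $j\in S_i$, and $p_j=0$ outside the sets. The source has an end vertex and vertices $(j,a)$ for $1\le j\le|y|+1$ and $0\le a\le k$. It starts at $(1,0)$. The edges leaving $(j,a)$ are:
\begin{itemize}
\item a copy edge to $(j+1,0)$, labelled $y_j$, of weight $1-p_j$;
\item a silent edge and an edge labelled $1-y_j$, both to $(j+1,0)$, each of weight $p_j/4$;
\item if $a<k$, edges labelled $0$ and $1$ to $(j,a+1)$, each of weight $p_j/4$.
\end{itemize}
For $j=|y|+1$, the copy edge is silent and leads to the end vertex, and the second pair of edges is absent. The reference consists of the copy edges leaving the vertices $(j,0)$.

The edits define a run that spells $x$ and has distance at most $3k$. Its weight is at least
\[
\prod_i\Big(\frac{k_i}{4(s_i+k_i)}\Big)^{k_i}\Big(1+\frac{k_i}{s_i}\Big)^{-s_i}\ \ge\ \prod_i\Big(\frac{k_i}{4e(s_i+k_i)}\Big)^{k_i}.
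\]
Define $H$ so that the right side equals $2^{-H}$. Then $3k\le H$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:code}]
Let $\sigma$ consist of Alice's message from Corollary~\ref{cor:edit} and an $O(\log n)$-bit hash $\psi(x)$. We absorb the length of the hash into $\ell$. We use the following result \cite[Theorem 2.3]{Hae}; see also \cite{CJLW}. For $d<\ell$, there is an efficient deterministic binary code for $\ell$-bit messages that corrects $d$ edits with redundancy $O(d\log^2(\ell/d)+d)$. Let $C_0$ be this code for $d=2k$. The codeword for $x$ is $x\circ C_0(\sigma)$.

Write the received word as $y'y''$, where $y'$ comes from $x$. Its last $|C_0(\sigma)|$ bits are within edit distance $2k$ of $C_0(\sigma)$, so the decoder recovers $\sigma$. It then runs Bob's algorithm on every prefix with length in $[n-k,n+k]$, with the sets restricted to that prefix, and outputs a result whose hash equals $\psi(x)$.

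The prefix $y'$ does not depend on the shared randomness, so it yields $x$ with high probability. All the results depend on $\psi$ only through the value $\psi(x)$. By pairwise independence, a wrong result is accepted with probability $1/\poly(n)$.
\end{proof}

\end{document}
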